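# Optimal coding and random sampling of words with linear-size circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $N$ words of length $n$ with a prescribed composition can be mapped injectively to the integers below $(1+2^{-n^c})N$, and mapped back, by Boolean circuits with $O(n)$ gates. The same holds for the words of a regular language and for Dyck words. Thus a constant number of gates per letter suffices to store $n$ ternary digits in $\lceil n\log_2 3\rceil$ bits, to compress a memoryless source within $O(1)$ bits of its entropy, and to draw biased coins with negligible error. We also obtain an exact sampler that reads at most $\log_2N+2+o(1)$ random bits and performs $O(n)$ bit operations on average, which answers a question of Bodini and Durand.

## 1 Introduction

To rank a set of $N$ words is to number them, and to unrank is to recover a word from its number. Ranking compresses a word to $\lceil\log N\rceil$ bits (logarithms are in base 2). Unranking a uniform integer draws a uniform word with at most $\log N+2$ random bits on average, and $\log N$ bits are necessary [15]. This paper asks whether these bounds can be reached at a constant cost per letter. We measure cost by the size of Boolean circuits with gates of fan-in two. In this model, arithmetic, table lookups and data movement are all paid for.

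The question goes back to enumerative coding [9]. Ryabko [24] reduced its cost to a polylogarithmic number of bit operations per letter, and recently obtained $O(\log^3n)$ per letter with at most three redundant bits [25]. Succinct representations [10, 18] and randomness recycling [11] lose very few bits, but rely on arithmetic on machine words. Coding fixed-size blocks separately has constant cost per letter, but wastes a constant fraction of the bits. For biased coins, Champion, shelat and Ullman [8] reach total error $\varepsilon$ with $O(\log\log(n/\varepsilon))$ gates per coin.

The closest sampling result is due to Bodini and Durand [6]. They draw a word of given composition with $(1+O(1/\log n))\log N$ random bits and $O(n)$ operations of a bit-RAM, a machine with unit-cost memory access and bitwise arithmetic. Their main open question is whether a relative excess $o(1/\log n)$ is compatible with $O(n)$ bit operations.

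We show that the total excess can be brought down to $2+o(1)$ bits, and that no random-access memory is needed. We construct a ranking that leaves at most a fraction $2^{-n^c}$ of the numbers unused. It is computed in both directions, on every input, by circuits of linear size. To our knowledge, linear-size circuits were not known even for storing $n$ ternary digits in $n\log 3+o(n)$ bits.

The construction splits a word into a long string of raw bits, which need no further coding, and a short sequence of labels, on which we can afford arithmetic coding [23]. Cutting a set into parts whose sizes are powers of two is Elias's idea [12]. Peres [20] iterated extraction on what remains, and Garivier [13] uses such partitions for coding. To move the raw bits we follow Pippenger's self-routing scheme [21], in the form given in [1]. The smallest circuits we know for this task have size $O(n\log^*n)$ [2, 16], so we include a construction of size $O(n)$.

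Section 2 builds the splitting bijection. Section 3 derives the ranking and the samplers, and Section 4 treats letters with weights.

## 2 Dyadic specification of words

### 2.1 Summaries

Fix an alphabet $\Sigma$ with $r$ letters. A *summary* is a morphism $\tau$ from $\Sigma^*$ to a monoid, such that the summary of a word of length $\ell$ is written on $O(\log(\ell+1))$ bits and products are computed in polynomial time. We consider three kinds of sets $\mathcal L\subseteq\Sigma^n$.

- **(C)** The words with a given composition, which is an input of the circuits. The summary is the vector of letter counts.
- **(R)** The words accepted by a fixed deterministic automaton. The summary is the map induced on the states.
- **(D)** The Dyck words on $\{+1,-1\}$, which encode binary trees. The summary is the pair formed by the final height and the minimal height.

In each case, membership in $\mathcal L$ depends only on the summary. We assume that $N=|\mathcal L|$ is positive and that $n$ is large. Constants depend only on the alphabet and the automaton. All the circuits below can be constructed in time polynomial in $n$.

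### 2.2 The merge operation

We define *labels* of level $i=0,1,\dots$ Each label $\alpha$ has a summary $t(\alpha)$ and an exponent $e(\alpha)$. The labels of level 0 are the letters, with their own summaries and exponent 0.

Let $i\ge1$. For a summary $t$ and an integer $f$, list in a fixed order the pairs $(\alpha,\beta)$ of labels of level $i-1$ such that
$$t(\alpha)\,t(\beta)=t,\qquad e(\alpha)+e(\beta)=f.$$
Cut this list into runs whose lengths are distinct powers of two, following the binary expansion of its length. A run of length $2^d$ defines the label $\gamma=(t,f+d,d)$ of level $i$, with summary $t$ and exponent $f+d$.

*Merging* a pair $(\alpha,\beta)$ returns the label $\gamma$ of its run and *emits* the $d$ bits giving its position in the run. This is a bijection between pairs of labels and labels equipped with $d$ bits. A word of length $2^i$ receives a label by merging the labels of its two halves.

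**Proposition 1.** *Exactly $2^{e(\gamma)}$ words have label $\gamma$, and they all have summary $t(\gamma)$. At level $i\ge1$, a label is written on $O(i)$ bits, a merge emits $O(i)$ bits, and the tables of the merge and of its inverse can be computed in time $2^{O(i)}$.*

*Proof.* The run of $\gamma$ contains $2^d$ pairs. By induction, each pair corresponds to $2^f$ words of summary $t$. This proves the first claim.

It follows that $d\le e(\gamma)\le2^i\log r$, so the triple $\gamma$ fits on $O(i)$ bits. There are thus $2^{O(i)}$ labels and $2^{O(i)}$ pairs. This gives $d=O(i)$, and the tables are built by listing the pairs. ∎

### 2.3 The exchange operation

The number of bits emitted by a merge depends on the word. A circuit must therefore gather bits from positions that it does not know in advance.

**Proposition 2.** *Consider $k$ cells holding one bit each. Some are colored red, and equally many are colored blue. A circuit of size $O(k)$ exchanges the contents of the red and blue cells along a perfect matching that depends only on the colors.*

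Applying this circuit again with the same colors restores the contents.

We use the expanders of Bilu and Linial [5]. For every fixed large $D$, they construct in polynomial time simple $D$-regular graphs $G_0=K_{D+1},G_1,G_2,\dots$ Each is a twofold cover of the previous one, and all their nontrivial eigenvalues are $O(\sqrt{D\log^3D})$ in absolute value. Fix a power of two $D$ for which this bound is at most $D/100$.

The graph $G_j$ has $V_j=(D+1)2^j$ vertices and $E_j=DV_j/2$ edges. Let $a(X,Y)$ count the adjacent ordered pairs in $X\times Y$. The expander mixing lemma gives
$$\left|\,a(X,Y)-\frac{D|X||Y|}{V_j}\right|\le\frac D{100}\sqrt{|X||Y|}.\tag{1}$$

**Lemma 3.** *Given a set $S$ of at most $E_j/50$ edges of $G_j$, a circuit of size $O(E_j)$ chooses an endpoint of each edge of $S$, called its head, so that no vertex is the head of more than $D/4$ edges.*

*Proof.* Call a vertex *heavy* if it meets more than $D/4$ edges of $S$, and *light* otherwise. The set $U$ of heavy vertices has size at most $8|S|/D$. Let $S'$ be the set of edges of $S$ with two heavy ends. By (1),
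$$|S'|\le\frac{a(U,U)}2\le\left(\frac{16|S|}{E_j}+\frac4{100}\right)|S|\le\frac{|S|}2.$$
Give each edge of $S\setminus S'$ a light head.

If $j\ge1$, the image of $S'$ in $G_{j-1}$ has at most $E_j/100=E_{j-1}/50$ edges. Choose their heads recursively, and give each edge of $S'$ the endpoint lying above the head of its image. If $j=0$, recurse on $S'$ in $G_0$ itself. This stops after a bounded number of steps.

A light vertex meets at most $D/4$ edges of $S$. If $v$ is heavy, the edges with head $v$ lie in $S'$. A covering map is injective on the edges at $v$, so these edges have distinct images with a common head. There are at most $D/4$ of them by induction.

Apart from the recursive call, we use a bounded number of gates per edge. The total size is $O(E_j+E_{j-1}+\dots+E_0)=O(E_j)$. ∎

*Proof of Proposition 2.* Add uncolored cells so that $k=V_i$ for some $i$. We may assume $k\ge E_0$. Since $D$ is a power of two, we then also have $k=E_j$ for some $j$.

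First view the cells as the vertices of $G_i$, whose edges we partition into $2D-1$ matchings. For each matching in turn, whenever an edge joins a red cell to a blue cell, exchange their contents and erase their colors. The remaining red and blue sets have the same size, and no edge joins them. By (1), each has at most $k/100$ elements.

Now view the cells as the edges of $G_j$, and apply Lemma 3 to the colored ones. Give each vertex $D/4$ new cells, and copy into them the edges of which it is the head, with their colors. There are $DV_j/4=k/2$ new cells. Solve the problem on them recursively and copy the results back.

Every routing decision depends only on the colors. The size satisfies $C(k)=C(k/2)+O(k)$, hence $C(k)=O(k)$. ∎

### 2.4 Splitting a word

We evaluate the merges by sorting, a classical way of sharing a table between many queries [19]. As in [16], we sort in small batches.

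**Lemma 4.** *Let $v\ge\kappa\geq1$. Any function from $\kappa$ bits to $v$ bits can be evaluated on $Q\ge2^\kappa$ keys by a circuit of size $O(Q\kappa^2v)$.*

*Proof.* Treat the queries in batches of $2^\kappa$, padding the last one. Tag each query with its position in the batch, and add the $2^\kappa$ entries of the table. Sort by key, putting each table entry before the queries with the same key. One scan copies the values to the queries, and a second sort restores their order. Batcher's network [4] uses $O(2^\kappa\kappa^2)$ comparators, each of $O(v)$ gates. ∎

Let $m=2^h$ be the largest power of two not exceeding $n^\eta$. By Proposition 1, we can fix $0<\eta\le1/4$ so that the merge tables up to level $h$, and their inverses, have keys of at most $\frac14\log n$ bits and are computed in time $\sqrt n$.

Cut a word of length $n$ into $\lfloor n/m\rfloor$ blocks of length $m$, followed by fewer than $m$ blocks of length 1. There are $B\le2n/m$ blocks. Let $\Lambda$ be the sequence of their labels, and $e(\Lambda)$ the sum of their exponents.

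**Proposition 5.** *There is a bijection $w\mapsto(\Lambda,R)$ between $\Sigma^n$ and the pairs formed by a label sequence $\Lambda$ and an integer $0\le R<2^{e(\Lambda)}$. This bijection and its inverse have circuits of size $O(n)$.*

*Proof.* Level $i\le h$ consists of at most $n/2^i$ merges, and of at least $\sqrt n$. By Lemma 4, they cost $O(i^3n/2^i)$ gates. Each merge writes its $d$ bits at the start of a field of $O(i)$ cells. We color these $d$ cells red, so the red cells are determined by the labels of level $i$.

Let $L_i$ be the number of bits emitted at levels $i,\dots,h$, with $L_{h+1}=0$. Then $L_1=e(\Lambda)$, and $L_i\le n_i$ for a bound $n_i=O(in/2^i)$ that does not depend on the word.

For each level $i$, take an array of $n_i$ zeros, color the positions $L_{i+1},\dots,L_i-1$ blue, and exchange them with the red cells. Counting ones and converting a number to unary both have linear size [16]. By Proposition 2, this step therefore costs $O(n_i)$ gates. The bitwise OR of the $h$ arrays, read from the least significant digit, is the integer $R$.

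The inverse works downwards from level $h$. The labels of levels $i,\dots,h$ determine all the colors used at level $i$. The same exchange then retrieves the emitted bits from the last $n_i$ digits of $R$, and the inverse merges give the labels of level $i-1$. This succeeds for every $R<2^{e(\Lambda)}$, so the map is a bijection.

In both directions, the size is $\sum_iO(i^3n/2^i)=O(n)$. ∎

## 3 Ranking and random sampling

Set $p=\lceil n^{2c}\rceil$, where $c>0$ is a small constant fixed below. A *float* is a positive dyadic number with at most $p$ significant bits. We use the following standard facts.

- Addition and subtraction have circuits of linear size.
- A window of $k$ bits can be read or written at a variable position in a string of $O(n)$ bits with $O(n+k\log k)$ gates. One selects two consecutive segments of length about $k$, then shifts within them.
- A multitape Turing machine running for $T$ steps is simulated by a circuit of size $O(T\log T)$ [22].
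- Factorials of integers up to $n$, hence binomial and multinomial coefficients, can be computed to relative precision $2^{-4p}$ in time $p^{O(1)}$. One uses Stirling's series for arguments above $p^2$ [7].

### 3.1 Ranking

It remains to code $\Lambda$. We reveal it through a sequence of *choices*, in two stages.

The first stage determines the summaries of the blocks. Take a balanced binary tree whose leaves are the $B$ blocks, and traverse it from the root.

- In case (C), at each internal node, reveal for one letter after another its number of occurrences in the left child.
- In case (R), reveal the summary of the root. Then, at each internal node, reveal the pair of summaries of its children.
- In case (D), at each internal node, reveal the height of the path between the two children. At each leaf, reveal the minimal height in the block.

The second stage reveals, for each block, the position of its label among the labels with the same level and summary, sorted by decreasing exponent.

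There are $K=O(n/m)$ choices, whose values we number within $\{0,\dots,n\}$. They are functions of $\Lambda$, and together they determine it. For a uniform word of $\mathcal L$, let $P_k$ be the law of the $k$th choice given the previous ones. Lemma 7 below computes nonnegative approximations $\tilde P_k$ with $|\tilde P_k(j)-P_k(j)|\le2^{-p}$. Put
$$\delta=3(n+1)2^{-p},\qquad q_k(j)=2^{-p}\left(\left\lfloor(1-\delta)2^p\tilde P_k(j)\right\rfloor+2\right),\qquad Q_k(j)=\sum_{i<j}q_k(i).$$
From an approximation of $N$, compute a float $W_0$ such that
$$(1+4K\delta)N\le W_0\le(1+8K\delta)N,$$
and let $M=\lfloor W_0\rfloor$.

> **Algorithm 1: Rank of a word**
>
> *Input:* a word $w\in\mathcal L$. *Output:* an integer in $\{0,\dots,M-1\}$.
>
> 1. Split $w$ into $(\Lambda,R)$.
> 2. Set $A:=0$ and $W:=W_0$.
> 3. For $k=1,\dots,K$, with $j$ the value of the $k$th choice, set $A:=A+WQ_k(j)$, then set $W:=Wq_k(j)$ rounded down to a float.
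> 4. Return $\lfloor A\rfloor+R$.

**Theorem 6.** *In cases (C), (R) and (D), there is a constant $c>0$ such that $M\le(1+2^{-n^c})N$ and Algorithm 1 is an injection from $\mathcal L$ to $\{0,\dots,M-1\}$. This injection and its inverse are computed by Boolean circuits of size $O(n)$.*

The proof rests on two lemmas. Running times in them refer to a multitape Turing machine.

**Lemma 7.** *Along any possible sequence of choices, the nonzero values of all the $\tilde P_k$ can be listed in total time $np^{O(1)}/\sqrt m$. For the second stage, the machine is given one table entry per block. This entry has $p^{O(1)}$ bits, and its key is the summary of the block.*

*Proof.* We first show that a choice at a node covering $\ell$ letters takes time $\sqrt\ell\,p^{O(1)}$.

In case (C), the law is hypergeometric, with a population of size at most $\ell$. By Hoeffding's inequality [14], a deviation of $u$ from the mean has probability at most $2e^{-2u^2/\ell}$. We can thus set $\tilde P_k=0$ outside an interval of length $O(\sqrt{\ell p})$. Inside it, each probability is a ratio of products of factorials.

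In case (R), a choice has a bounded number of values. The number of words with given length and summary is an entry of a power of a fixed nonnegative matrix. Repeated squaring with $O(p)$ significant bits computes it to relative precision $2^{-4p}$, since no subtraction occurs. This gives the probabilities, and also $N$.

In case (D), let $a$ and $b$ be the heights at the two ends of the node. The path between them is uniform among the nonnegative ones. Put $v=(\ell+|a-b|)/2$. By the reflection principle, $\binom\ell{v+j}$ of the $\binom\ell v$ unconstrained paths reach the height $\min(a,b)-j$. For $\ell/2\le u\le\ell$, we have
$$\binom\ell{u+1}\le\left(1-\frac{2u+1-\ell}{\ell+1}\right)\binom\ell u.\tag2$$
Hence an unconstrained path stays nonnegative with probability at least $1/(\ell+1)$. It reaches $\min(a,b)-j$ with probability at most $e^{-j^2/(\ell+1)}$, and its height at a given time obeys Hoeffding's inequality. As $p\ge\log(\ell+1)$, both kinds of choices can again be restricted to $O(\sqrt{\ell p})$ values. Each count involved is a difference $\binom\ell u-\binom\ell{u'}$ with $\ell/2\le u<u'$, possibly for a smaller $\ell$. By (2), the subtraction loses at most a factor $O(n)$ in relative precision.

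The nodes at depth $j$ number at most $2^j$ and cover at most $n$ letters. By the Cauchy–Schwarz inequality, the sum of $\sqrt\ell$ over the whole tree is $O(\sqrt{Bn})=O(n/\sqrt m)$. The traversal only needs a stack. This settles the first stage.

Given their summaries, the blocks are independent, and each is uniform among the words of its length and summary. If there are $N'$ such words, a label $\gamma$ has probability $2^{e(\gamma)}/N'$. Only $p+1$ exponents can give a probability of at least $2^{-p}$. By Proposition 1, each exponent is shared by $O(\log m)$ labels of that summary. It therefore suffices to tabulate the first $O(p\log m)$ probabilities. ∎

**Lemma 8.** *Distinct label sequences lead to disjoint intervals $[A,A+W)\subseteq[0,W_0)$, and $W\ge2^{e(\Lambda)}$. All the values taken by $A$ and $W$ are multiples of $2^g$, where $g=\lfloor\log W_0\rfloor-(K+2)p$.*

*Given the table entries of Lemma 7, the integer $A/2^g$ is computed from the choices in time $np^{O(1)}/\sqrt m$. In the same time, the choices are recovered from $z/2^g$, for any multiple $z$ of $2^g$ in $[A,A+W)$.*

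*Proof.* By definition,
$$q_k(j)\ge(1-\delta)\tilde P_k(j)+2^{-p}\ge(1-\delta)P_k(j),\qquad\sum_jq_k(j)\le1-\delta+3(n+1)2^{-p}=1.$$
The second inequality shows that different values of a choice give disjoint subintervals of the current interval.

The product of the true conditional probabilities along the choices is $2^{e(\Lambda)}/N$. Each rounding multiplies $W$ by at least $1-2^{1-p}\ge1-\delta$. Since $K\delta\le1/4$, the final width satisfies
$$W\ge(1+4K\delta)(1-2K\delta)\,2^{e(\Lambda)}\ge2^{e(\Lambda)}.$$

As $q_k(j)\ge2^{1-p}$, a step divides $W$ by at most $2^p$. Moreover, $W$ is a float and $Q_k(j)$ is a multiple of $2^{-p}$. This gives the claim about $g$.

Each step adds to $A$ a number confined to a window of $O(p)$ digits, and this window moves by at most $p$ digits per step. Carries cost $O(Kp)$ in total: a carry that propagates erases a one, and a step creates $O(p)$ ones.

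To decode, we maintain $z-A\in[0,W)$. The next choice is the largest $j$ with $WQ_k(j)\le z-A$. We find it by binary search, with $O(\log n)$ scans of the list $\tilde P_k$. The comparisons and the subtraction only involve the current window. ∎

*Proof of Theorem 6.* We have $8K\delta\le2^{-n^c}$ for large $n$, which bounds $M$. By Lemma 8, the output $x$ satisfies
$$\lfloor A\rfloor\le x<\lfloor A+W\rfloor\le M.$$
In particular, $A<x+1\le A+W$. Thus $x$ determines $\Lambda$, then $R=x-\lfloor A\rfloor$, then $w$.

Choose $c$ so small that the running times in Lemmas 7 and 8 are $O(n/\log^2n)$. These computations then have circuits of size $o(n)$. The encoder obtains the choices from the summaries of the blocks within the same bound.

Lemma 4 supplies the table entries of the second stage, and converts between a label and its summary and position. This takes $np^{O(1)}/m$ gates, which is $o(n)$ for small $c$. The encoder then writes $A/2^g$ at position $g$, drops the fractional digits and adds $R$. Together with Proposition 5, this gives size $O(n)$.

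The decoder takes for $z$ the largest multiple of $2^g$ strictly below $x+1$, which lies in $[A,A+W)$. The integer $z/2^g$ is a window of $O(Kp)$ digits of the binary expansion $x.111\dots$ The decoder runs the first stage, looks up the table entries of all the blocks, and runs the second stage. It then subtracts $\lfloor A\rfloor$ from $x$ and inverts the splitting. Its size is also $O(n)$. ∎

**Corollary 9.** *The words of $\mathcal L$ can be encoded on $\lceil\log N\rceil+1$ bits, and decoded, by circuits of size $O(n)$. For $\mathcal L=\Sigma^n$, the minimal length $\lceil n\log r\rceil$ suffices.*

*Proof.* The first claim follows from $M\le2N$. The second is obvious if $r$ is a power of two. Otherwise, Baker's theorem on linear forms in logarithms [3] gives $\lceil n\log r\rceil-n\log r\ge n^{-O(1)}$, which exceeds $\log(M/N)$ for large $n$. ∎

### 3.2 Random sampling

Since $W_0$ is a float, we can write $M=\mu2^s$ with integers $\mu<2^p$ and $s\ge0$.

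> **Algorithm 2: Random word**
>
> *Output:* a word of $\mathcal L$.
>
> 1. Draw $y$ uniformly in $\{0,\dots,\mu-1\}$ with the Fast Dice Roller [17].
> 2. Append $s$ random bits to $y$, giving an integer $x<M$.
> 3. Run the decoder on $x$.
> 4. If it yields a word of $\mathcal L$ whose rank is $x$, return this word. Otherwise, start again.

**Theorem 10.** *Algorithm 2 returns an exactly uniform word of $\mathcal L$. On average, it makes at most $1+2^{-n^c}$ tries and reads at most $\log N+2+o(1)$ random bits.*

*Moreover, for $2^{1-n^c}\le\varepsilon<1$, a circuit of size $O(n)$ turns at most $\log N+\log(1/\varepsilon)+3$ random bits into a word whose law is within total variation distance $\varepsilon$ of uniform.*

*Proof.* Each word is accepted for exactly one value of $x$. The output is therefore uniform, and the mean number of tries is $M/N$. The Fast Dice Roller reads at most $\log\mu+2$ bits on average [17]. By Wald's identity, the mean total is at most
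$$\frac MN(\log M+2)=\log N+2+O\!\left(n2^{-n^c}\right).$$

For the circuit, let $y$ be the remainder modulo $\mu$ of a uniform integer of $\lceil\log(2\mu/\varepsilon)\rceil$ bits, and make a single try. The law of $x$ is within $\varepsilon/2$ of uniform, and a uniform $x$ is unused with probability at most $2^{-n^c}\le\varepsilon/2$. The number of bits read is at most $\log M+\log(1/\varepsilon)+2$. ∎

### 3.3 Implementation on sequential machines

**Theorem 11.** *Algorithm 2 can be implemented in average time $O(n)$, precomputation included, on a multitape Turing machine and on the bit-RAM of [6].*

*Proof.* On a sequential machine, the exchanges are unnecessary: we form $R$ by concatenating the emitted bits, level by level. This changes the ranking, but Proposition 5 still gives a bijection, and the rest of the analysis is unchanged. The tables are built in time $o(n)$.

On a Turing machine, we replace Batcher's network by merge sort in Lemma 4. A merge of level $i$ then costs $O(i^2)$ steps. On the bit-RAM, it is a direct table access of cost $O(i)$. In both cases, splitting takes time $O(n)$ in either direction.

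The computations of Lemmas 7 and 8 take $O(n/\log^2n)$ Turing steps, and the bit-RAM simulates each step at cost $O(\log n)$. Step 1 takes average time $p^{O(1)}$. The remaining work consists of scans, additions and counting. Membership in $\mathcal L$ is tested by multiplying the summaries of the blocks. On an unused value of $x$, we stop the decoder if it exceeds its time bound. ∎

In case (C), this answers the question of [6]. The relative excess is at most $(2+o(1))/\log N$. It is $O(1/n)$ when the entropy is linear in $n$, and $o(1/\log n)$ as soon as $\log N/\log n\to\infty$. A constant excess cannot be avoided in general, since for $N=2^k+1$ every exact sampler reads at least $k+1$ bits.

## 4 Weighted letters

We now give the letters fixed positive rational probabilities, and write $\mathbb P$ for the product law on $\Sigma^n$. Given its composition, a random word is uniform. Since the circuits of case (C) take the composition as an input, only the composition remains to be drawn or coded.

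**Theorem 12.** *There are circuits of size $O(n)$ for the following tasks:*

1. *turning $O(n)$ random bits into a word whose law is within total variation distance $2^{1-n^c}$ of $\mathbb P$;*
2. *encoding and decoding a prefix code in which every word $w$ has length at most $\log(1/\mathbb P(w))+2r$.*

Here a codeword occupies the beginning of a field of $O(n)$ bits.

*Proof.* The composition $t$ is revealed by $r-1$ choices with binomial laws. As in Lemma 7, their approximations $q_k\ge(1-\delta)P_k$ are listed in time $\sqrt n\,p^{O(1)}$, hence by circuits of size $o(n)$.

For the first task, make each choice by locating a uniform $p$-bit fraction among the intervals $[Q_k(j),Q_k(j)+q_k(j))$. The error is at most $\delta$ per choice. Then make one try of Algorithm 2, taking for $y$ the remainder modulo $\mu$ of a uniform integer of $2p$ bits. The total error is at most $r\delta+2^{-p}+2^{-n^c}\le2^{1-n^c}$.

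For the second task, describe each choice by a longest dyadic interval contained in $[Q_k(j),Q_k(j)+q_k(j))$. This gives a prefix code for $t$ of length at most
$$\log(1/\mathbb P(t))+2(r-1)+o(1).$$
After it, place the $\lceil\log M\rceil\le\log N+1+o(1)$ bits of the rank, by means of one exchange. The colors depend only on $t$, so the decoder can undo this exchange once it has read $t$. Since $\mathbb P(w)=\mathbb P(t)/N$, the total length is as claimed. ∎

## 5 Conclusion

Over a fixed alphabet, words of prescribed composition, words of a regular language and Dyck words can be coded and drawn at the entropy bound, up to an additive constant, at a constant cost per letter. The proof uses two properties of these sets: they have short summaries, and the summaries of long blocks can be coded in sublinear time. Any other family with these properties can be treated in the same way.

Our constants are large, and we have not tried to reduce the depth of the circuits. The ranking is not lexicographic, so Corollary 9 says nothing about positional radix conversion. We also leave open the case of alphabets that grow with $n$, raised in [6], and in particular that of permutations.
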